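\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bS}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\cp}{\mathbb{CP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Uniform Asymptotics and Sharp Bounds for the\\ Subelliptic Heat Kernels of the Hopf Fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the subelliptic heat kernels of the quaternionic, complex and octonionic Hopf fibrations. We obtain an explicit small-time equivalent whose relative error is $O(t)$ uniformly on the whole sphere, diagonal and cut locus included, and we prove upper and lower bounds that differ only by a constant factor. As an application we find the sub-Riemannian distance of the projected fibration $\cp^{2n+1}\to\mathbb{HP}^n$, together with uniform asymptotics and sharp bounds for its heat kernel.
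\end{abstract}

\tableofcontents

\section{Introduction}

This paper has two aims. The first is to describe, uniformly in space, the small-time behavior of the subelliptic heat kernel $p_t$ of the quaternionic Hopf fibration
\[
\mathbf{SU}(2)\to\bS^{4n+3}\to\mathbb{HP}^n .
\]
Baudoin and Wang \cite{BW2} computed this kernel and derived its equivalents as $t\to0$ at a fixed point. They distinguish the pole, the fiber through the pole (the vertical cut locus), and the remaining points. The three formulas carry different powers of $t$, and they do not describe the passage from one regime to another. We replace them by a single formula.

The proof applies equally to $\bS^1\to\bS^{2n+1}\to\cp^n$ and $\bS^7\to\bS^{15}\to\mathbb{OP}^1$. We write $2N$ for the dimension of the base and $2m+1$ for that of the fiber, so that
\begin{equation}\label{cases}
(N,m)=(n,0),\quad(2n,1)\quad\text{or}\quad(4,3),\qquad n\ge1 .
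\end{equation}
The kernel issued from the north pole is a function of the distance $r\in[0,\frac\pi2]$ in the base and the distance $\eta\in[0,\pi]$ in the fiber. For $r>0$, let $(s,\zeta)\in(0,\pi)\times[0,\pi]$ be the unique solution of
\begin{equation}\label{saddle}
\cos s=\cos r\cos\zeta,\qquad \eta=\zeta-\frac{s}{\sin s}\cos r\sin\zeta ,
\end{equation}
and put
\begin{equation}\label{dLA}
d=\frac{s\sin r}{\sin s},\qquad
\Lambda=\frac{s\sin\zeta}{\sin s\sin\eta},\qquad
A=\Big(\frac{s}{\sin s}\Big)^N\frac{s}{d\sqrt{1-s\cot s}} .
\end{equation}
The function $d$ is the sub-Riemannian distance to the pole, and $d^2\asymp r^2+\eta$. With $I_\nu$ the modified Bessel function, define
\begin{equation}\label{M}
M_t(r,\eta)=\frac{A\,\Lambda^m}{(4\pi t)^{N+m+\frac12}}\,B\Big(\frac{rd}{2t}\Big)\,e^{-\frac{d^2}{4t}},
\qquad B(\kappa)=\sqrt{2\pi\kappa}\,e^{-\kappa}I_{N-1}(\kappa).
\end{equation}
This function extends continuously to all $(r,\eta)\neq(0,0)$. We prove three results, in which the constants depend only on $N$ and $m$.

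\begin{itemize}
\item[(1)] An asymptotic formula that is uniform across the cut locus (Theorem \ref{thmA}):
\[
p_t(r,\eta)=M_t(r,\eta)\Big(1+O\Big(\frac t{d^2}\Big)\Big),\qquad 0<t\le r^2+\eta .
\]
\item[(2)] An asymptotic formula that is uniform on the whole sphere (Theorem \ref{thmB}):
\[
p_t(r,\eta)=\frac{M_t(r,\eta)}{M^\flat_t(r,\eta)}\,p_t^\flat(r,\eta)\,\big(1+O(t)\big),\qquad 0<t\le1 .
\]
Here $p_t^\flat$ is the heat kernel of the tangent group, given by \eqref{pflat}, and $M_t^\flat$ is the analogue of $M_t$ for that group.
\item[(3)] Matching upper and lower bounds on the whole sphere (Theorem \ref{thmC}):
\[
p_t(r,\eta)\asymp\frac1{t^{N+m+\frac12}}\,\frac{(t+d^2)^{N-m-1}}{(t+rd)^{N-\frac12}}\,e^{-\frac{d^2}{4t}},\qquad 0<t\le1 .
\]
\end{itemize}

The second aim is to treat the projected Hopf fibration
\[
\cp^1\to\cp^{2n+1}\to\mathbb{HP}^n .
\]
Its kernel $h_t$ depends on $r$ and on the distance $\phi\in[0,\frac\pi2]$ in $\cp^1$. For $r>0$, both the distance and the leading coefficient of $h_t$ were left undetermined in \cite{BW2}. We show that the distance is $d=d(r,\phi)$, with the same function $d$ as above. We then give a uniform equivalent of $h_t$, which involves a second Bessel function (Theorem \ref{thmD}), and the bounds (Theorem \ref{thmE})
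\[
h_t(r,\phi)\asymp\frac1{t^{2n+1}}\,\frac{(t+d^2)^{2n-\frac32}}{(t+rd)^{2n-\frac12}\,(t+\cos r\cos\phi)^{\frac12}}\,e^{-\frac{d^2}{4t}},\qquad 0<t\le 1.
\]

We now compare these results with earlier work. Formulas and pointwise asymptotics for $p_t$ are due to Baudoin and Bonnefont \cite{BB} on $\bS^3$, to Baudoin and Wang \cite{BW1,BW2} in the complex and quaternionic cases, and to Baudoin and Cho \cite{BC} in the octonionic case. See also the monograph \cite{BDW}, and \cite{BHY} for recent results on compact Lie groups. The general theory gives Gaussian bounds with unequal constants in the exponents \cite{JS}, and expansions away from the cut locus \cite{BA}, at a fixed cut point \cite{BBN,IT}, or within distance $O(\sqrt t)$ of the diagonal \cite{CHT}. On compact sets that avoid the diagonal, the uniform bounds of Neel and Sacchelli \cite{NS} give $t^{-\ell/2}\lesssim p_te^{d^2/4t}\lesssim t^{-\ell+1/2}$, where $\ell$ is the dimension. These authors point out that joining the diagonal and off-diagonal regimes is hard in general.

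Sharp bounds and uniform asymptotics are known in spaces with dilations. For Heisenberg and H-type groups, they were obtained by H.-Q. Li \cite{Li1,Li2} and Eldredge \cite{El}, after \cite{Ga,HM,BGG}. Later developments include \cite{LZ} and, for Grushin operators, \cite{CLTY}. These are the results closest to ours, and (3) has the same form as the bound of Li and Eldredge. For the Riemannian heat kernel of the sphere, sharp bounds are due to Nowak, Sj\"ogren and Szarek \cite{NSS}. To our knowledge, (1), (2) and (3) are new for every Hopf fibration, including that of $\bS^3$.

Several ideas in the proof come from the nilpotent case \cite{HM,BGG,Li1,El}: a saddle point is used far from the cut locus, and near it the contour is moved past the first singularity, which leaves a loop integral of Bessel type. Raising the dimension of the fiber by differentiation is taken from \cite{Li2,BW2}. On the sphere there are no dilations, and the singularity splits into two branch points. We deal with the first difficulty by proving estimates that are smooth in a scaling parameter, which is also what yields (2). We deal with the second by writing the loop integral as a double residue, in coordinates where the curve $\cos s=\cos r\cos\zeta$ becomes a hyperbola.

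\section{The subelliptic heat kernel on $\bS^{2N+2m+1}$}

Kernels are taken with respect to the Riemannian volume. The letters $C,K,\gamma$ denote positive constants that may change from line to line, and $f\asymp g$ means $C^{-1}g\le f\le Cg$. We abbreviate $c=\cos r$. We use the standard facts that subelliptic heat kernels are smooth and positive, and L\'eandre's theorem \cite{Le}: as $t\to0$, $-4t\log p_t$ tends to the square of the sub-Riemannian distance.

\subsection{The sub-Laplacian and its spectral decomposition}

In the three cases \eqref{cases}, the cylindric part of the sub-Laplacian is (see \cite{BW1,BW2,BC})
\[
\tilde L=\partial_r^2+\big((2N-1)\cot r-(2m+1)\tan r\big)\partial_r+\tan^2r\,\big(\partial_\eta^2+2m\cot\eta\,\partial_\eta\big),
\]
and the volume is $|\bS^{2N-1}||\bS^{2m}|\sin^{2N-1}r\cos^{2m+1}r\sin^{2m}\eta\,dr\,d\eta$.

Fix $N$ and let $p_t^{(0)}$ be the kernel of the complex Hopf fibration of $\bS^{2N+1}$. For every integer $m\ge0$ define
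\begin{equation}\label{rec}
p_t^{(m+1)}=-\frac{e^{2Nt}}{2\pi\cos r\sin\eta}\,\partial_\eta p_t^{(m)} .
\end{equation}
The following statement is in \cite{BW2} for $m=1$.

\begin{proposition}\label{reduction}
Each $p_t^{(m)}$ is smooth on $(0,\frac\pi2]\times[0,\pi]$. In the cases \eqref{cases}, $p_t=p_t^{(m)}$.
\end{proposition}

\begin{proof}
In the variables $(a_1,a_2)=(c\cos\eta,c\sin\eta)$, the function $p_t^{(0)}$ is smooth in the open unit disc and even in $a_2$. The operator $-(c\sin\eta)^{-1}\partial_\eta=\partial_{a_1}-a_1a_2^{-1}\partial_{a_2}$ preserves these properties. This proves the first claim.

Let $Z^m_\ell(\eta)$ be the reproducing kernel of the spherical harmonics of degree $\ell$ on $\bS^{2m+1}$. Thus $Z_0^0=\frac1{2\pi}$, $Z_\ell^0=\frac1\pi\cos\ell\eta$ for $\ell\ge1$, and $Z_\ell^m=\frac{(m-1)!}{2\pi^{m+1}}(\ell+m)C_\ell^m(\cos\eta)$ for $m\ge1$. The functions $Z_\ell^m(\eta)c^\ell P_k^{N-1,\ell+m}(\cos2r)$ form an orthogonal basis of eigenfunctions of $-\tilde L$, with eigenvalues $4k(k+N+\ell+m)+2N\ell$. The classical norms of the Jacobi polynomials give
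\[
p_t=\sum_{\ell\ge0}e^{-2N\ell t}Z_\ell^m(\eta)\,c^\ell\,\Xi_{\ell+m},
\]
where
\[
\Xi_j=\frac1{\pi^N}\sum_{k\ge0}(2k+N+j)\frac{(k+N+j-1)!}{(k+j)!}\,e^{-4k(k+N+j)t}P_k^{N-1,j}(\cos2r).
\]
Since $-(2\pi\sin\eta)^{-1}\partial_\eta Z^m_{\ell+1}=Z_\ell^{m+1}$, these series satisfy \eqref{rec}.
\end{proof}

\subsection{Integral representation and its principal term}

It is proved in \cite{BW1} that
\begin{equation}\label{CR}
p_t^{(0)}(r,\eta)=\frac1{\sqrt{4\pi t}}\int_\R e^{-\frac{(y+i\eta)^2}{4t}}q_t(\cos r\cosh y)\,dy ,
\end{equation}
where $q_t$ is the Riemannian heat kernel of $\bS^{2N+1}$:
\begin{equation}\label{q}
q_t(\cos s)=\frac{e^{N^2t}}{\sqrt{4\pi t}}\Big(-\frac1{2\pi\sin s}\partial_s\Big)^N\sum_{k\in\mathbb Z}e^{-\frac{(s+2k\pi)^2}{4t}} .
\end{equation}
For $X\in\mathbb C\setminus(-\infty,-1]$, the equation $\cos s=X$ determines $s$ up to sign in the strip $|\Re s|<\pi$, and even holomorphic functions of $s$ are holomorphic in $X$. We apply this to
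\[
X=c\cos\zeta,\qquad \zeta=\xi+iy,\quad |\xi|<\pi .
\]
If $c<1$ it also applies to all $\zeta$ near the real axis. Define the phase $F$ and the amplitude $b_t$ by
\[
F(\zeta)=s^2-(\zeta-\eta)^2,\qquad (2t\,\partial_X)^Ne^{-\frac{s^2}{4t}}=b_t(s)\,e^{-\frac{s^2}{4t}} .
\]
Then $b_t$ is a polynomial in $t$, and $b_0=(s/\sin s)^N$. Isolating the term $k=0$ in \eqref{q}, we write $p_t^{(0)}=P_t+R_t$, with
\begin{equation}\label{P}
P_t=\frac{e^{N^2t}}{(4\pi t)^{N+1}}\int_{i\R}b_t(s)\,e^{-\frac{F(\zeta)}{4t}}\,\frac{d\zeta}i .
\end{equation}

\begin{lemma}\label{bounds}
Let $0\le c\le1$, $|\xi|\le\xi_1<\pi$, and let $t$ be bounded. The quantity $w=|y|-|\Im s|$ is nonnegative and nonincreasing in $c$. For $k\ge1$ and $j,l\ge0$,
\[
\Re F\ge w^2-(\xi-\eta)^2,\qquad|\partial_c^k(s^2)|\le C(1+|y|)e^{kw},\qquad|\partial_c^j\partial_t^lb_t|\le Ce^{(j+1)w-|y|/2}.
\]
Moreover, $R_t$ and each of its derivatives in $(c,\eta,t)$ are $O\big(e^{-((\pi-r)^2+1)/4t}\big)$.
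\end{lemma}

\begin{proof}
In the $X$-plane, the sets $\{|\Im s|\le\text{const}\}$ are filled ellipses. For $\frac\pi2<\xi_1<\pi$, the set $\{|\Re s|\le\xi_1\}$ is the region to the right of the left branch of a hyperbola. All these sets are star-shaped about $0$. This gives the claims on $w$, and shows that $|\Re s|\le\max(\xi_1,\frac\pi2)$. Put $\nu=|\Im s|$. Then $\Re F\ge y^2-\nu^2-(\xi-\eta)^2\ge w^2-(\xi-\eta)^2$.

Since $\partial_X=-(\sin s)^{-1}\partial_s$, we have $|\partial_X^k(s^2)|\le C(1+\nu)e^{-k\nu}$. The coefficients of $b_t$ are linear combinations of products of such derivatives, of total order $N$. Hence $|\partial_X^j\partial_t^lb_t|\le Ce^{-(j+1/2)\nu}$. The two derivative bounds follow, because $\partial_c^k=\cos^k\zeta\,\partial_X^k$.

The terms $k\ne0$ in \eqref{q} add up to $e^{-s^2/4t}S$, with $S=2\sum_{k\ge1}e^{-\pi^2k^2/t}\cosh(\pi ks/t)$. For $\zeta\in i\R$, the number $s^2$ is real and at most $r^2$. So each derivative of $S$ in $(s^2,t)$ is at most $Ct^{-K}(1+\nu)^Ke^{-\pi(\pi-r)/t}$. Arguing as for $b_t$, we bound each derivative of the integrand of $R_t$ by
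\[
Ct^{-K}e^{Kw-|y|/4}\exp\Big(\frac{\eta^2-w^2-4\pi(\pi-r)}{4t}\Big).
\]
Finally, $Kw-w^2/4t$ is bounded above, and $4\pi(\pi-r)-\pi^2\ge(\pi-r)^2+\frac34\pi^2$ for $0\le r\le\frac\pi2$.
\end{proof}

Let $r>0$. We have $F'=2(\eta-G)$, where
\[
G(\zeta)=\zeta-ss'=\zeta-\frac s{\sin s}\,c\sin\zeta .
\]

\begin{lemma}\label{mono}
For $r>0$ and $|\xi|<\pi$, the function $y\mapsto\Re F(\xi+iy)$ is even, and nondecreasing on $[0,\infty)$.
\end{lemma}

\begin{proof}
It is even because $F$ is real on the real axis. Its derivative is $2\Im G$. If $c=0$ then $G(\zeta)=\zeta$, so assume $c>0$ and define $\rho>0$ by $c\cosh\rho=1$.

The function $\Im G$ is harmonic in the half-strip $|\xi|<\pi$, $y>0$. It is even in $\xi$ and vanishes for $y=0$. At $\zeta=\pi+iy$ with $y<\rho$, we have $s\in(0,\pi)$ and $\Im G=y+c\,s\sinh y/\sin s\ge0$. For $y>\rho$ the boundary value of $s$ is $\pi+i\nu$, with $\cosh\nu=c\cosh y$, and
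\[
\Im G=\tanh y\,(y\coth y-\nu\coth\nu)\ge0 .
\]
Furthermore $G=O(y)$ at infinity, and $G=O(|\zeta-\zeta_\pm|^{-1/2})$ near $\zeta_\pm=\pm\pi+i\rho$. The harmonic function
\[
H=\Re\big[\cos(\zeta/4)+(\zeta_+-\zeta)^{-3/4}+(\zeta-\zeta_-)^{-3/4}\big]
\]
is positive in the half-strip, and $H/(1+|G|)\to\infty$ at infinity and at $\zeta_\pm$. The minimum principle gives $\Im G+\delta H\ge0$ for every $\delta>0$.
\end{proof}

\subsection{The saddle point and the rescaled variables}

For real $\zeta$ and $r>0$ we take $s\in[r,\pi-r]$. Differentiating $\cos s=c\cos\zeta$ gives $1-s'^2=\sin^2r/\sin^2s$ and $s''=(1-s'^2)\cot s$. Therefore
\[
G'=\frac{\sin^2r}{\sin^2s}(1-s\cot s)>0 .
\]
As $G(0)=0$ and $G(\pi)=\pi$, the phase $F$ has exactly one real critical point $\zeta_*$, and $\zeta_*\in[0,\pi]$. With $s_*=s(\zeta_*)$, this is the solution of \eqref{saddle}. Using $\zeta_*-\eta=s_*s'(\zeta_*)$, we find that the functions \eqref{dLA} satisfy
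\begin{equation}\label{ident}
d^2=F(\zeta_*)\le(\pi-r)^2,\qquad
\partial_\eta d^2=2(\zeta_*-\eta)=2\Lambda\cos r\sin\eta,\qquad
A=\frac{b_0(s_*)}{\sqrt{G'(\zeta_*)}} .
\end{equation}

To obtain uniformity near the pole, we introduce a redundant parameter $\eps$ and set
\[
r=\sqrt\eps\,x,\qquad\eta=\eps z,\qquad t=\eps\tau,\qquad 0<\tau\le1 .
\]
The triple $(\eps,x,z)$ ranges over
\[
\cP=\big\{(\eps,x,z)\in[0,\infty)^3:\ \eps x^2\le\tfrac{\pi^2}4,\ \eps z\le\pi,\ (x,z)\ne(0,0)\big\}.
\]
The choice $\eps=r^2+\eta$ represents every point other than the pole by an element of the compact set $\cK=\cP\cap\{x^2+z=1\}$. Note that $c$ is an entire function of $\eps x^2$. We put
\[
\hat F=\frac F\eps,\qquad\hat d=\frac d{\sqrt\eps},\qquad\hat\Lambda=\eps\Lambda,\qquad\hat A=\sqrt\eps\,x^{N-\frac12}A,\qquad Y=\frac{\cos r\sin\eta}\eps .
\]
The function $Y$ is smooth on $\cP$. It vanishes exactly on the faces $\{z=0\}$, $\{\eps z=\pi\}$ and $\{\eps x^2=\pi^2/4\}$, to first order on each. When $m$ varies we write $M^{(m)}_t$ for \eqref{M}. In the new variables,
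\begin{equation}\label{Mhat}
M_t^{(m)}=\eps^{-N-2m-1}\,\frac{\hat A\,\hat\Lambda^m}{(4\pi\tau)^{N+m+\frac12}}\;x^{\frac12-N}B(\kappa)\,e^{-\frac{\hat d^2}{4\tau}},\qquad\kappa=\frac{x\hat d}{2\tau}.
\end{equation}

\begin{lemma}\label{smooth}
The functions $\hat d,\hat\Lambda,\hat A$ extend to smooth positive functions on $\cP$.
\end{lemma}

\begin{proof}
\emph{Points with $x>0$.} For $|\xi|<\pi$ we have $s^2=\zeta^2$ when $c=1$. Hence
\begin{equation}\label{Fhat}
\hat F=\frac{c-1}\eps\int_0^1\partial_c(s^2)\big|_{1+\sigma(c-1)}\,d\sigma+2z\zeta-\eps z^2 .
\end{equation}
This is smooth up to $\eps=0$, where it equals $x^2\zeta\cot\zeta+2z\zeta$. On $(-\pi,\pi)$ the latter function has a negative second derivative and tends to $-\infty$ at both ends. So it has a unique critical point, which is nondegenerate.

By the implicit function theorem, $\zeta_*$ is smooth on $\cP\cap\{x>0\}$, with $\hat F''(\zeta_*)<0$ and $\partial_z\zeta_*=-2/\hat F''(\zeta_*)>0$. It follows that $\hat d^2=\hat F(\zeta_*)$ and $\sqrt\eps A=b_0(s_*)(-\hat F''(\zeta_*)/2)^{-1/2}$ are smooth. Both are positive; for $\hat d$ at $\eps=0$, use $\hat F(\zeta_*)\ge\hat F(0)=x^2$. Finally, $\sin\zeta_*$ and $\eps^{-1}\sin(\eps z)$ vanish on the same faces, both to first order. So $\hat\Lambda$ is smooth and positive.

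\emph{Points with $x=0$.} Here $z>0$. Put $z_1=2\pi-\eps z\ge\pi$, and introduce $u,v,U,V,\omega$ by
\begin{equation}\label{uv}
s=\pi-u-v,\quad\zeta=\pi-u+v,\quad\tan u=U,\quad\tan v=\eps V,\quad\tan\tfrac r2=\sqrt\eps\,\omega .
\end{equation}
The ratio $\omega/x$ is a smooth function of $\eps x^2$, equal to $\frac12$ at $0$. Regarding $s$ and $\zeta$ as independent variables, we have
\begin{equation}\label{hyperbola}
\cos s-c\cos\zeta=\eps(1+c)\cos u\cos v\,(UV-\omega^2)
\end{equation}
and $s^2-(\zeta-\eta)^2=\eps\Phi$, where
\begin{equation}\label{Phi}
\Phi(U,V)=(z_1-2u)\Big(z-\frac{2v}\eps\Big)=zz_1-2zU-2z_1V+O(|U|^2+|V|^2).
\end{equation}
The function $\Phi$ is holomorphic for $|U|<1$, $|\eps V|<1$, and is smooth in the parameters up to $\eps=0$.

On the hyperbola $UV=\omega^2$ write $U=\omega W$, $V=\omega/W$ and $\Phi=zz_1+\omega\Psi(W)$. For $W$ in a fixed annulus and $x$ small, $\Psi$ is smooth in all variables, and $\Psi=-2(zW+z_1/W)$ at $x=0$. The nondegenerate critical point $\sqrt{z_1/z}$ of the latter function continues to a smooth positive critical point $W_*$ of $\Psi$. For $\eps,x>0$, the map $W\mapsto\zeta$ has a negative derivative near $W_*$, and $s\in(0,\pi)$ there. Thus $W_*$ corresponds to the unique real critical point $\zeta_*$.

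Consequently $s_*$, $\zeta_*$, $x^{-1}\sin s_*$ and $\hat d^2=zz_1+\omega\Psi(W_*)$ are smooth, and
\begin{equation}\label{dexp}
\hat d^2=zz_1-2x\sqrt{zz_1}+x^2\cdot(\text{a smooth function}).
\end{equation}
At $x=0$ we have $s_*=\zeta_*=\pi$ and $x^{-1}\sin s_*=\frac12(W_*+\eps/W_*)=\pi/\hat d$. Hence $xs_*/\sin s_*$ and $x(1-s_*\cot s_*)$ are smooth, and both equal $\hat d$ at $x=0$. This proves the claim for $\hat A$. The smooth function $\zeta_*-\eta$ vanishes on the face $\eta=\pi$ and equals $\pi-\eta$ at $x=0$. So $\hat\Lambda=(\zeta_*-\eta)/Y$ is smooth and positive as well.
\end{proof}

The proof also gives the values
\begin{equation}\label{x0}
\hat d^2=zz_1,\qquad\hat A=\pi\hat d^{\,N-\frac32},\qquad\Lambda=\frac{\pi-\eta}{\sin\eta}\qquad\text{at }x=0 .
\end{equation}

We shall need to differentiate our remainders, and we use the following notation.

\begin{definition}
Fix a point $(\eps_0,x_0,z_0)\in\cP$. If $x_0>0$, all derivatives $\partial_\eps^i\partial_x^j\partial_z^k$ with $i,j,k\ge0$ are called \emph{admissible}. If $x_0=0$, only those with $j=0$ are. They are taken at fixed $\tau$. We write $f=\cO(\tau^l)$ if there is a neighborhood $\mathcal V$ of the point in $\cP$ such that every admissible derivative of $f$ is $O(\tau^l)$, uniformly on $\mathcal V\cap\{\eps>0,\,x>0\}$ and for $0<\tau\le1$.
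\end{definition}

The next lemma is the usual Laplace method with parameters.

\begin{lemma}\label{laplace}
Let $a,f$ be smooth complex functions of $\psi\in[-\delta,\delta]$ and of parameters in a compact box. Assume that $f(0)=f'(0)=0$, $f''(0)>0$ and $\Re f\ge\gamma\psi^2$. Then for $\kappa\ge\kappa_0>0$,
\[
\sqrt{\frac{\kappa f''(0)}{2\pi}}\int_{-\delta}^\delta a\,e^{-\kappa f}\,d\psi-a(0)=O(1/\kappa).
\]
The same bound holds after applying $\kappa\partial_\kappa$ and parameter derivatives any number of times.
\end{lemma}

\begin{proof}
Up to an error that is exponentially small with all its derivatives, we may assume that $a$ is supported in $(-\delta,\delta)$. Write $f=\psi^2f_1$ and $\sigma=\kappa^{-1/2}$. Then
\[
\sqrt\kappa\int a\,e^{-\kappa f}d\psi=\int_\R a(\sigma\psi)e^{-\psi^2f_1(\sigma\psi)}d\psi .
\]
Since $\Re f_1\ge\gamma$, the right side is smooth in $\sigma\in\R$ and in the parameters. It is even in $\sigma$, and it equals $a(0)\sqrt{2\pi/f''(0)}$ at $\sigma=0$.
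\end{proof}

The lemma applies in particular to
\begin{equation}\label{Bint}
B(\kappa)=\sqrt{\frac\kappa{2\pi}}\int_{-\pi}^\pi e^{-i(N-1)\psi-\kappa(1-\cos\psi)}\,d\psi .
\end{equation}
For bounded $\kappa$ we use instead
\begin{equation}\label{Bser}
B(\kappa)=\sqrt{4\pi}\,(\kappa/2)^{N-\frac12}e^{-\kappa}\,\mathcal I(\kappa),\qquad\mathcal I(\kappa)=\sum_{j\ge0}\frac{(\kappa/2)^{2j}}{j!\,(j+N-1)!}.
\end{equation}
Together, these formulas show that on $(0,\infty)$
\begin{equation}\label{Bprop}
B(\kappa)\asymp\Big(\frac\kappa{1+\kappa}\Big)^{N-\frac12},\qquad(\kappa\partial_\kappa)^j\log B=O(1)\quad(j\ge1).
\end{equation}
In \eqref{Mhat}, the factor $x^{1/2-N}B(\kappa)$ is therefore continuous up to $x=0$, and comparable to $(x+\tau)^{1/2-N}$.

We call a term \emph{negligible} if it has the form $\eps^{-N-1}e^{-\hat d^2/4\tau}\cO(\tau)$. By \eqref{Mhat} and \eqref{Bprop}, such a term is $M_t^{(0)}\cO(\tau)$. The remainder $R_t$ is negligible at every point of $\cP$. This follows from Lemma \ref{bounds}, because $d\le\pi-r$, $t\le C\tau$, and $c,\eta,t$ are smooth functions of $(\eps,x,z,\tau)$.

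\subsection{Small time asymptotics away from the vertical cut locus}

\begin{proposition}\label{away}
At every point of $\cP$ with $x_0>0$, we have $p_t^{(0)}=M_t^{(0)}(1+\cO(\tau))$.
\end{proposition}

\begin{proof}
Put $f(y)=\frac14(\hat F(\zeta_*+iy)-\hat d^2)$. Then $f(0)=f'(0)=0$ and $f''(0)=-\frac14\hat F''(\zeta_*)>0$. Choose $\delta>0$ such that, near the given point, the integrand of \eqref{P} is holomorphic around the segment $\zeta_*+i[-\delta,\delta]$ and $\Re f\ge\gamma y^2$ on $[-\delta,\delta]$.

Fix $\xi_1\in[0,\pi)$ close to the value of $\zeta_*$ at the given point. By continuity, after shrinking the neighborhood, $\Re\hat F\ge\hat d^2+\gamma$ on the horizontal segments that join $\zeta_*\pm i\delta$ to $\xi_1\pm i\delta$. By Lemma \ref{mono}, the same inequality holds on the half-lines $\xi=\xi_1$, $|y|\ge\delta$. Lemma \ref{bounds} allows us to move the contour in \eqref{P} to the union of these five pieces.

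The horizontal segments give a negligible contribution. On the half-lines, Lemma \ref{bounds} and \eqref{Fhat} bound each derivative of the integrand in $(\eps,x,z)$ by
\begin{equation}\label{tail}
C\tau^{-K}e^{Kw-|y|/4}\,e^{-\Re\hat F/4\tau}.
\end{equation}
There the quantity $(\Re\hat F-\hat d^2)/4\tau$ is at least $\gamma/4\tau$, and also at least $(w^2-5\pi^2)/4t$. As $t$ is bounded, the half-lines give a negligible contribution too.

On the central segment we have $e^{N^2t}b_t=b_0+\tau\cdot(\text{a smooth function})$. Lemma \ref{laplace}, with large parameter $1/\tau$, shows that this segment contributes
\[
\frac{e^{-d^2/4t}}{(4\pi t)^{N+1}}\sqrt{\frac{4\pi t}{G'(\zeta_*)}}\;b_0(s_*)\,(1+\cO(\tau)).
\]
We conclude by \eqref{ident}, since $B(x\hat d/2\tau)=1+\cO(\tau)$ when $x_0>0$.
\end{proof}

\subsection{Small time asymptotics near the vertical cut locus}

\begin{proposition}\label{near}
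At every point of $\cP$ with $x_0=0$, we have $p_t^{(0)}=M_t^{(0)}(1+\cO(\tau))$.
\end{proposition}

\begin{proof}
Here $z$ is bounded away from $0$, and we may take $x$, hence $r$, as small as we wish. We use the notation \eqref{uv}--\eqref{Phi}.

\emph{Step 1: reduction to a loop.} Consider the region $\frac\pi2\le\xi\le\frac{3\pi}2$, $|\zeta-\pi|\ge\frac12$, on which $\cot\zeta$ is bounded. With $s=\zeta+\mu$, the equation $\cos s=c\cos\zeta$ reads $\sin\mu=(\cos\mu-c)\cot\zeta$. For $c$ near $1$, the implicit function theorem gives a solution $\mu=(1-c)\mu_1(c,\cot\zeta)$, where $\mu_1$ is holomorphic and bounded with its derivatives. On the line $\xi=\frac\pi2$ this is the branch used in \eqref{P}.

Throughout the region, $|\Im s|\le|y|$. The derivatives of $\hat F=\mu(2\zeta+\mu)/\eps+2z\zeta-\eps z^2$ in the parameters are $O(1+|y|)$, and those of $b_t$ are $O(e^{-|y|/2})$. We may therefore move the contour to $\xi=\frac\pi2$, and then to the line $\xi=\frac{3\pi}2$ together with a circle around $\pi$.

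On the line $\xi=\frac{3\pi}2$, $\cos s$ is purely imaginary, so $\Re s=\frac{3\pi}2$. Hence $\Re F\ge3\pi\eta-\eta^2$, that is,
\[
\Re\hat F\ge zz_1+\pi z\ge\hat d^2+\pi z .
\]
So this line is negligible. With circles oriented counterclockwise, it remains to study
\[
P_t^\circ=-\frac{e^{N^2t}}{2t(2\pi)^N}\,\frac1{2\pi i}\oint_{|\zeta-\pi|=1/2}e^{\frac{(\zeta-\eta)^2}{4t}}\,\partial_X^Ne^{-\frac{s^2}{4t}}\,d\zeta .
\]

\emph{Step 2: a double residue.} For $\zeta$ on this circle, the cosine is injective on the disc $|s-\zeta|\le\frac1{10}$, and the disc contains $\zeta+\mu$. We apply Cauchy's formula for the derivative of order $N-1$ to the function $\partial_Xe^{-s^2/4t}$, and we use $s$ as the variable of integration. This gives
\[
P_t^\circ=\frac{e^{N^2t}(N-1)!}{4t^2(2\pi)^N}\,\frac1{(2\pi i)^2}\oint_{|\zeta-\pi|=1/2}\oint_{|s-\zeta|=1/10}\frac{s\,e^{-\frac{s^2-(\zeta-\eta)^2}{4t}}}{(\cos s-c\cos\zeta)^N}\,ds\,d\zeta .
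\]
Substitute $s=\zeta-2v$ and then $\zeta=\pi-u+v$, so that $ds\,d\zeta$ becomes $2\,dv\,du$. The contours become $|v|=\frac1{20}$ and $|u-v|=\frac12$. For small $r$ we can move the second one to $|u|=\frac12$, because $|\tan u\tan v|>\tan^2\frac r2$ during the deformation.

For fixed $u$, the integrand has a single pole in $|v|<\frac1{20}$. By \eqref{hyperbola} it lies at $V=\omega^2/U$. We compute the residue in the variable $V$, using $dv\,du=\eps\cos^2u\cos^2v\,dV\,dU$. The result is
\begin{equation}\label{loop}
P_t^\circ=(\eps\tau)^{-N-1}\,\frac1{2\pi i}\oint\big(g_\tau\,e^{-\Phi/4\tau}\big)\Big(U,\frac{\omega^2}U\Big)\,\frac{dU}{U^N},
\end{equation}
where
\[
g_\tau(U,V)=\frac{e^{N^2\eps\tau}}{2(2\pi)^N(1+c)^N}\Big(\tau\partial_V-\frac{\partial_V\Phi}4\Big)^{N-1}\Big[(\pi-u-v)(\cos u\cos v)^{2-N}\Big].
\]
The function $g_\tau$ is holomorphic for $|U|<1$, $|\eps V|<1$, and it is smooth in $(\eps,x,z,\tau)$ up to $\eps=0$, $x=0$ and $\tau=0$. In \eqref{loop} we may thus use any circle centered at $0$ in the annulus $\eps\omega^2<|U|<1$. We note that
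\begin{equation}\label{g0}
g_0(0,0)=\frac\pi{2(4\pi)^N}\Big(\frac{z_1}2\Big)^{N-1}\qquad\text{at }x=0 .
\end{equation}
Admissible derivatives leave $x$ and $\tau$ fixed, so we may treat the ranges $x\le\tau$ and $\tau\le x$ separately.

\emph{Step 3: the range $x\le\tau$.} Put $k=x/\tau\le1$ and $U=\tau W$, with $|W|=\frac12$. Then $V=\tau k^2/(4W)+\cO(\tau^2)$. By \eqref{Phi},
\[
-\frac\Phi{4\tau}=-\frac{zz_1}{4\tau}+\frac{zW}2+\frac{z_1k^2}{8W}+\cO(\tau),
\]
and $g_\tau$ differs from \eqref{g0} by $\cO(\tau)$. The coefficient of $W^{N-1}$ in $e^{\alpha W+\beta/W}$ is $\alpha^{N-1}\mathcal I(2\sqrt{\alpha\beta})$. Therefore
\[
P_t^\circ=\frac{e^{-zz_1/4\tau}}{(4\pi)^N\eps^{N+1}\tau^{2N}}\Big[\frac\pi2\Big(\frac{zz_1}4\Big)^{N-1}\mathcal I\Big(\frac{k\sqrt{zz_1}}2\Big)+\cO(\tau)\Big].
\]
On the other hand, \eqref{Mhat} and \eqref{Bser} give
\[
M_t^{(0)}=\frac{e^{-(\hat d^2+2x\hat d)/4\tau}}{(4\pi)^N\eps^{N+1}\tau^{2N}}\;\hat A\,\Big(\frac{\hat d}4\Big)^{N-\frac12}\mathcal I\Big(\frac{k\hat d}2\Big).
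\]
By \eqref{dexp}, $\hat d^2+2x\hat d=zz_1+\cO(\tau^2)$. By \eqref{x0}, $\hat A(\hat d/4)^{N-1/2}=\frac\pi2(zz_1/4)^{N-1}+\cO(\tau)$ and $\hat d=\sqrt{zz_1}+\cO(\tau)$. Since $\mathcal I\ge1/(N-1)!$, we obtain $P_t^\circ=M_t^{(0)}(1+\cO(\tau))$.

\emph{Step 4: the range $\tau\le x$.} Now $\kappa=x\hat d/2\tau$ is bounded away from $0$. We use the circle $U=\omega W_*e^{i\psi}$, which passes through the saddle point:
\[
P_t^\circ=\frac{(\omega W_*)^{1-N}e^{-\hat d^2/4\tau}}{2\pi(\eps\tau)^{N+1}}\int_{-\pi}^\pi g_\tau\,e^{-i(N-1)\psi-\kappa f(\psi)}d\psi,
\qquad f(\psi)=\frac\omega{2x\hat d}\big(\Psi(W_*e^{i\psi})-\Psi(W_*)\big).
\]
The phase $f$ is smooth up to $x=0$, where it equals $1-\cos\psi$. Also $f(0)=f'(0)=0$, and $f''(0)$ is real. So Lemma \ref{laplace} applies on $[-\pi,\pi]$ when $x$ is small.

Let $g_*>0$ be the value of $g_0$ at $\psi=0$. Treating $\kappa$ as an independent variable, define
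\[
J(\kappa;\eps,x,z)=\sqrt{\frac{\kappa f''(0)}{2\pi}}\int_{-\pi}^\pi\frac{g_0}{g_*}\,e^{-i(N-1)\psi-\kappa f(\psi)}\,d\psi .
\]
At $x=0$ we have $g_0\equiv g_*$, so $J=B(\kappa)$ by \eqref{Bint}. The amplitude equals $1$ at $\psi=0$ for all values of the parameters. Hence Lemma \ref{laplace} gives $\partial_xJ=O(1/\kappa)$, and this remains true after applying $\partial_\eps$, $\partial_z$ and $\kappa\partial_\kappa$. Integrating in $x$, we get $J-B(\kappa)=O(x/\kappa)$, with the same derivatives.

We now substitute $\kappa=x\hat d/2\tau$. An admissible first derivative $\partial$ acts on this variable as $(\partial\log\hat d)\,\kappa\partial_\kappa$. Thus $J=B(\kappa)+\cO(\tau)$. By Lemma \ref{laplace} again, replacing $g_0$ by $g_\tau$ changes $J$ by $\cO(\tau)$. As $B(\kappa)\asymp1$, we have proved that
\[
p_t^{(0)}=\eps^{-N-1}\frac{\tilde A}{(4\pi\tau)^{N+\frac12}}\,x^{\frac12-N}B(\kappa)\,e^{-\frac{\hat d^2}{4\tau}}\,(1+\cO(\tau)),
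\]
where $\tilde A(\eps,x,z)$ is smooth, positive and independent of $\tau$. Fix $\eps,x>0$ and $z$, and let $\tau\to0$. Comparison with Proposition \ref{away} shows that $\tilde A=\hat A$.
\end{proof}

\subsection{Uniform asymptotics and sharp bounds}

We first pass to fibers of higher dimension.

\begin{proposition}\label{key}
For every $m\ge0$ and at every point of $\cP$, we have $p_t^{(m)}=M_t^{(m)}(1+\cO(\tau))$.
\end{proposition}

\begin{proof}
The case $m=0$ has been proved. Assume the statement for $m$. By \eqref{ident}, $\partial_z\hat d^2=2Y\hat\Lambda$. Lemma \ref{smooth}, \eqref{Mhat} and \eqref{Bprop} then give $\partial_z\log M_t^{(m)}=-Y\hat\Lambda/2\tau+\cO(1)$. Moreover,
\[
Yp_t^{(m+1)}=-\frac{e^{2N\eps\tau}}{2\pi\eps^2}\,\partial_zp_t^{(m)},\qquad M_t^{(m+1)}=\frac{\hat\Lambda}{4\pi\eps^2\tau}M_t^{(m)} .
\]
Hence $E=p_t^{(m+1)}/M_t^{(m+1)}-1$ satisfies $YE=\cO(\tau)$.

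It remains to divide by $Y$. By Proposition \ref{reduction}, $E$ is smooth for $\eps,x>0$, so $YE$ vanishes on the faces where $Y$ does. If the given point lies on $\{\eps z=\pi\}$, replace the coordinate $z$ by $\pi-\eps z$. If it lies on $\{\eps x^2=\pi^2/4\}$, replace $x$ by $\frac\pi2-\sqrt\eps x$. These changes preserve the class $\cO(\tau)$. After them, $Y$ is a smooth positive function times a product of at most two coordinates, and differentiation in those coordinates is admissible. If $a$ is one of them and $f$ vanishes at $a=0$, then $f(a)/a=\int_0^1f'(\sigma a)\,d\sigma$. Applying this at most twice gives $E=\cO(\tau)$.
\end{proof}

From now on $(N,m)$ is one of the pairs \eqref{cases}.

\begin{theorem}\label{thmA}
The function $d$ is the sub-Riemannian distance to the pole, and $d^2\asymp r^2+\eta$. There is a constant $C$ such that, for $r\in[0,\frac\pi2]$, $\eta\in[0,\pi]$ and $0<t\le r^2+\eta$,
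\[
\Big|\frac{p_t(r,\eta)}{M_t(r,\eta)}-1\Big|\le\frac{Ct}{d^2}.
\]
\end{theorem}

\begin{proof}
Take $\eps=r^2+\eta$. Since $\cK$ is compact, Lemma \ref{smooth} gives $d^2\asymp\eps$. Covering $\cK$ by finitely many of the neighborhoods in Proposition \ref{key} gives the inequality for $r>0$, and it extends to $r=0$ by continuity. L\'eandre's theorem then identifies $d$.
\end{proof}

\begin{remark}
By \eqref{x0} and \eqref{Bser}, on the vertical cut locus we have $d^2=2\pi\eta-\eta^2$ and
\[
M_t(0,\eta)=\frac{\pi}{2t\,(4\pi t)^{N+m}(N-1)!}\Big(\frac{d^2}{4t}\Big)^{N-1}\Big(\frac{\pi-\eta}{\sin\eta}\Big)^me^{-\frac{d^2}{4t}},\qquad0<\eta\le\pi .
\]
This includes the antipode. For $(N,m)=(2n,1)$, it shows that the equivalent stated in the October 2013 preprint of \cite{BW2} should be multiplied by $(1-\eta/2\pi)^{2n-1}$.
\end{remark}

To reach the pole we need the tangent group, which is the H-type group with layers $\R^{2N}$ and $\R^{2m+1}$. With a suitable normalization of the center, its heat kernel is (see \cite{El,Li2})
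\begin{equation}\label{pflat}
p_t^\flat(r,\eta)=\frac1{(4\pi t)^{N+2m+1}}\int_{\R^{2m+1}}\Big(\frac{|y|}{\sinh|y|}\Big)^N\exp\Big(-\frac{r^2|y|\coth|y|+2i\eta y_1}{4t}\Big)dy .
\end{equation}
In particular this integral is positive. For $r>0$, let $\zeta\in[0,\pi)$ be the critical point of $r^2\zeta\cot\zeta+2\eta\zeta$, and put
\[
d^\flat=\frac{r\zeta}{\sin\zeta},\qquad\Lambda^\flat=\frac\zeta\eta,\qquad A^\flat=\Big(\frac\zeta{\sin\zeta}\Big)^N\frac\zeta{d^\flat\sqrt{1-\zeta\cot\zeta}} .
\]
We define $M_t^\flat$ by \eqref{M}, with these functions in place of $d,\Lambda,A$. By the proof of Lemma \ref{smooth}, $M_\tau^\flat(x,z)$ is the value at $\eps=0$ of $\eps^{N+2m+1}M_t$ in \eqref{Mhat}. Both $p^\flat$ and $M^\flat$ are multiplied by $\eps^{-N-2m-1}$ under the dilation $(\tau,x,z)\mapsto(\eps\tau,\sqrt\eps x,\eps z)$.

\begin{lemma}\label{flat}
Fix $\tau\in(0,1]$. As $\eps\to0$, uniformly for bounded $(x,z)$,
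\[
\eps^{N+2m+1}p_{\eps\tau}(\sqrt\eps x,\eps z)=p_\tau^\flat(x,z)+O(\eps).
\]
\end{lemma}

\begin{proof}
Put $\tilde p_j=\eps^{N+2j+1}p^{(j)}_{\eps\tau}(\sqrt\eps x,\eps z)$. We show that $\tilde p_j$ is smooth up to $\eps=0$, where it equals \eqref{pflat} with $m=j$.

Let $j=0$. By Lemma \ref{bounds}, the contribution of $R_t$ vanishes to infinite order at $\eps=0$. On $i\R$, the bound \eqref{tail} holds for bounded $(x,z)$, and $\Re\hat F\ge w^2/\eps-\eps z^2$. So we may differentiate \eqref{P} under the integral sign up to $\eps=0$. At $\eps=0$ we have $\hat F(iy)=x^2y\coth y+2izy$ and $b_t=(y/\sinh y)^N$, as required.

Next, $\tilde p_{j+1}=-e^{2N\eps\tau}(2\pi Y)^{-1}\partial_z\tilde p_j$, and $\partial_z\tilde p_j$ vanishes at $z=0$. So $\tilde p_{j+1}$ is smooth. At $\eps=0$ the operator reduces to $-(2\pi z)^{-1}\partial_z$. It maps \eqref{pflat} for $m=j$ to \eqref{pflat} for $m=j+1$. Indeed, the Fourier transforms $\mathcal F_k$ in $\R^k$ of a fixed radial profile satisfy $\mathcal F_{k+2}(\rho)=-2\pi\rho^{-1}\mathcal F_k'(\rho)$.
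\end{proof}

\begin{theorem}\label{thmB}
Uniformly for $r\in[0,\frac\pi2]$, $\eta\in[0,\pi]$ and $0<t\le1$,
\[
p_t(r,\eta)=\frac{M_t(r,\eta)}{M_t^\flat(r,\eta)}\,p_t^\flat(r,\eta)\,\big(1+O(t)\big).
\]
At the pole, $M_t/M_t^\flat$ stands for its limit, which is $1$.
\end{theorem}

\begin{proof}
By continuity we may assume $r>0$. Let $\eps=r^2+\eta$, so that $(\eps,x,z)\in\cK$.

Suppose first that $t\le\eps$. Keep $x,z$ and $\tau=t/\eps$ fixed, and let $E(\eps')$ be the ratio $p/M$ at $(\eps',x,z,\tau)$, for $0<\eps'\le\eps$. The triples $(\eps',x,z)$ lie in $\cK$, so Proposition \ref{key} gives $|E'|\le C\tau$. Hence
\[
|E(\eps)-E(0^+)|\le C\tau\eps=Ct .
\]
By Lemma \ref{flat} and homogeneity, $E(0^+)=p^\flat_\tau(x,z)/M_\tau^\flat(x,z)=p_t^\flat(r,\eta)/M_t^\flat(r,\eta)$. It remains to see that $E(0^+)$ is bounded away from $0$. For small $\tau$ this follows from $E=1+O(\tau)$. For the other values of $\tau\le1$ it follows from positivity and compactness.

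Suppose now that $\eps\le t$. By Lemma \ref{smooth}, the ratios $d/d^\flat$, $\Lambda/\Lambda^\flat$ and $A/A^\flat$ have logarithms $O(\eps)$. In particular $(d^2-(d^\flat)^2)/t=O(\eps^2/t)=O(\eps)$. With \eqref{Bprop}, this gives $\log(M_t/M_t^\flat)=O(\eps)=O(t)$. Lemma \ref{flat}, applied with $\tau=1$ and scaling parameter $t$, gives $p_t/p_t^\flat=1+O(t)$ for small $t$. For $t$ bounded away from $0$, the same holds by compactness.
\end{proof}

\begin{remark}
The order of the error cannot be improved in general. On $\bS^3$, formula \eqref{P} gives $P_t(0,0)=e^tp_t^\flat(0,0)$.
\end{remark}

\begin{theorem}\label{thmC}
For $r\in[0,\frac\pi2]$, $\eta\in[0,\pi]$ and $0<t\le1$,
\[
p_t(r,\eta)\asymp\frac1{t^{N+m+\frac12}}\,\frac{(t+d^2)^{N-m-1}}{(t+rd)^{N-\frac12}}\,e^{-\frac{d^2}{4t}} .
\]
\end{theorem}

\begin{proof}
By Theorem \ref{thmA} there is $\tau_0\in(0,1]$ such that $p_t\asymp M_t$ when $t\le\tau_0(r^2+\eta)$. Formula \eqref{Mhat} on $\cK$, together with \eqref{Bprop}, gives
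\[
M_t\asymp t^{-N-m-\frac12}\,d^{2(N-m-1)}\,(t+rd)^{\frac12-N}e^{-\frac{d^2}{4t}} .
\]
This proves the theorem in that range. If $r^2+\eta\le t/\tau_0$, the claim reduces to $p_t\asymp t^{-N-2m-1}$. For small $t$ this follows from Lemma \ref{flat} and the positivity of $p_1^\flat$. For the other values of $t$ it follows from the positivity of $p_t$.
\end{proof}

For $t\ge1$, the semigroup property gives $p_t\asymp1$.

\section{The subelliptic heat kernel on $\cp^{2n+1}$}

In this section $(N,m)=(2n,1)$, and $p_t,M_t,d,\Lambda,A$ refer to the quaternionic fibration.

\subsection{The projected kernel}

The space $\cp^{2n+1}$ is the quotient of $\bS^{4n+3}$ by a circle $\bS^1\subset\mathbf{SU}(2)$, and its sub-Laplacian is the projection of that of the sphere. Let $h_t$ be its heat kernel with respect to the volume of the quotient metric. Integrating $p_t$ over the orbits gives the formula of \cite{BW2}, which in this normalization reads
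\begin{equation}\label{proj}
h_t(r,\phi)=\int_{-\pi}^\pi p_t(r,\eta_\theta)\,d\theta,\qquad\cos\eta_\theta=\cos\phi\cos\theta,\qquad0\le\phi\le\frac\pi2 .
\end{equation}
Since $\eta_\theta\ge\phi$, we need to know how the terms of $M_t(r,\eta)$ vary for $\eta\in[\phi,\pi]$. By continuity, it is enough to prove our estimates for $0<r<\frac\pi2$. We then use the variable
\[
\lambda=\cos r\,(\cos\phi-\cos\eta)\ge0 .
\]
At $\eta=\eta_\theta$ it equals $\cos r\cos\phi\,(1-\cos\theta)$. We write $d_\lambda=d(r,\eta)$ and $d=d(r,\phi)$.

\begin{lemma}\label{var}
At fixed $r$,
\[
\partial_\lambda d_\lambda^2=2\Lambda\asymp d_\lambda^{-2},\qquad d_\lambda^4-d^4\asymp\lambda,\qquad
|\partial_\lambda\log d_\lambda|+|\partial_\lambda\log\Lambda|+|\partial_\lambda\log A|\le Cd_\lambda^{-4}.
\]
\end{lemma}

\begin{proof}
We have $\partial_\lambda=(\cos r\sin\eta)^{-1}\partial_\eta=\eps^{-2}Y^{-1}\partial_z$. The first statement follows from \eqref{ident} and from Lemma \ref{smooth} on $\cK$. The second follows by integration.

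Since $G(-\zeta)=-G(\zeta)$ and $G(2\pi-\zeta)=2\pi-G(\zeta)$, the functions $d,\Lambda,A$ are even in $\eta$ about $0$ and about $\pi$. For $r=\frac\pi2$ they do not depend on $\eta$. So the $z$-derivatives of $\log\hat d$, $\log\hat\Lambda$ and $\log\hat A$ vanish wherever $Y$ does. Their quotients by $Y$ are therefore smooth on $\cP$, hence bounded on $\cK$.
\end{proof}

We shall also use the elementary estimates, valid for $\chi\ge0$ and fixed $\gamma>0$,
\begin{equation}\label{I0}
\int_{-\pi}^\pi e^{-\chi(1-\cos\theta)}d\theta=2\pi e^{-\chi}I_0(\chi)\asymp\frac1{\sqrt{1+\chi}}\asymp\int_{-\pi}^\pi e^{-\gamma\sqrt{\chi(1-\cos\theta)}}\,d\theta .
\end{equation}

\subsection{Uniform asymptotics and sharp bounds on $\cp^{2n+1}$}

\begin{theorem}\label{thmD}
The sub-Riemannian distance from the pole of $\cp^{2n+1}$ to a point with coordinates $(r,\phi)$ is $d=d(r,\phi)$. Uniformly for $r,\phi\in[0,\frac\pi2]$ and $0<t\le r^2+\phi$,
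\[
h_t(r,\phi)=2\pi e^{-\chi}I_0(\chi)\,M_t(r,\phi)\Big(1+O\Big(\frac t{d^2}\Big)\Big),\qquad\chi=\frac{\Lambda(r,\phi)\cos r\cos\phi}{2t}.
\]
\end{theorem}

\begin{proof}
Put $\tau=t/(r^2+\phi)\le1$ and $\sigma=\Lambda(r,\phi)\lambda/2t$. Then $\lambda/d^4\asymp\tau\sigma$. By Lemma \ref{var} and \eqref{Bprop}, the logarithm of the factor $A\Lambda B(rd_\lambda/2t)$ changes by at most $C\log(1+\tau\sigma)$ between $0$ and $\lambda$. The same lemma gives $|\partial_\lambda^2d_\lambda^2|\le Cd^{-6}$, and so
\[
\frac{d_\lambda^2-d^2}{4t}=\sigma+O(\tau\sigma^2).
\]
It also gives
\[
\frac{d_\lambda^2-d^2}{4t}\asymp\frac\lambda{t\sqrt{d^4+\lambda}}\asymp\frac\sigma{\sqrt{1+\tau\sigma}}\ge\sqrt\sigma-1 .
\]
Thus $\log\big(M_t(r,\eta)/M_t(r,\phi)\big)$ and $-\sigma$ differ by $O(\tau(\sigma+\sigma^2))$, and both are at most $C-2\gamma\sqrt\sigma$. By Theorem \ref{thmA}, $p_t(r,\eta)=M_t(r,\eta)(1+O(\tau))$ for $\eta\ge\phi$. The mean value theorem for the exponential now yields
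\[
\Big|\frac{p_t(r,\eta)}{M_t(r,\phi)}-e^{-\sigma}\Big|\le C\tau e^{-\gamma\sqrt\sigma}.
\]
At $\eta=\eta_\theta$ we have $\sigma=\chi(1-\cos\theta)$. Integrating in $\theta$ and using \eqref{proj} and \eqref{I0}, we obtain the asymptotic formula. L\'eandre's theorem then gives the distance.
\end{proof}

\begin{theorem}\label{thmE}
For $r,\phi\in[0,\frac\pi2]$ and $0<t\le1$, with $d=d(r,\phi)$,
\[
h_t(r,\phi)\asymp\frac1{t^{2n+1}}\,\frac{(t+d^2)^{2n-\frac32}}{(t+rd)^{2n-\frac12}\,(t+\cos r\cos\phi)^{\frac12}}\,e^{-\frac{d^2}{4t}} .
\]
\end{theorem}

\begin{proof}
Put $T=t+d^2$ and $\beta=(d_\lambda^2-d^2)/t$. Since $r\le Cd$ and $d_\lambda\le d+\sqrt{t\beta}$,
\[
1\le\frac{t+d_\lambda^2}T\le1+\beta,\qquad1\le\frac{t+rd_\lambda}{t+rd}\le1+C\sqrt\beta .
\]
Theorem \ref{thmC} therefore gives
\[
C^{-1}e^{-\beta/2}\le\frac{p_t(r,\eta)}{p_t(r,\phi)}\le Ce^{-\beta/8}.
\]
Let $\sigma=\lambda/(tT)$. By Lemma \ref{var}, $\sigma\asymp\beta(2d^2+t\beta)/T$, which lies between $\min(\beta,\beta^2)$ and $2\max(\beta,\beta^2)$. Hence $\beta\le C$ when $\sigma\le1$, and $\beta\ge\gamma\sqrt\sigma-1$ for all $\sigma$.

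In \eqref{proj}, we integrate over $\{\sigma\le1\}$ for the lower bound, and we use \eqref{I0} for the upper bound. This gives
\[
h_t(r,\phi)\asymp p_t(r,\phi)\Big(\frac{tT}{tT+\cos r\cos\phi}\Big)^{1/2}.
\]
Finally $tT+\cos r\cos\phi\asymp t+\cos r\cos\phi$, because $T$ is bounded and $T\asymp1$ when $\cos r\cos\phi\le\frac12$. We conclude by Theorem \ref{thmC}.
\end{proof}

\begin{remark}
At a fixed point, $h_te^{d^2/4t}\asymp t^{-\alpha}$ as $t\to0$, and there are five regimes:
\[
\begin{array}{l|c}
\text{point}&\alpha\\ \hline
r=0,\ \phi=0&2n+2\\
r=0,\ 0<\phi<\frac\pi2&4n+\frac12\\
r=0,\ \phi=\frac\pi2&4n+1\\
r>0,\ \cos r\cos\phi=0&2n+\frac32\\
r>0,\ \cos r\cos\phi>0&2n+1
\end{array}
\]
The second exponent agrees with the October 2013 preprint of \cite{BW2}. The first and the last correct the exponents stated there. They are half the Hausdorff dimension and half the topological dimension, as the general theory \cite{JS,BA} requires.
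\end{remark}

\end{document}
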